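\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Area}{Area}

\title[Farey cones and simple-length multiplicity]{Farey cones and simple-length multiplicity on once-punctured tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_X$ be the stable-norm ball of a complete finite-area hyperbolic
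once-punctured torus $X$. Doan, Li and Nguyen proved that $L\partial B_X$
contains at most $C_X(\log L)^2$ integer points for $L\geq2$. We give a short
proof that uses only the Fricke identity, the triangle inequality, and the
fact that a lattice triangle has area at least $1/2$. It also makes the bound
explicit: the number of simple closed geodesics of length exactly $L$ is at
most twice the number of those of length at most $2\log L+c_X$. In particular,
the number of Markoff triples with largest entry $m$ is at most twice the
number with largest entry at most $3\log(3m)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a once-punctured torus with a complete hyperbolic metric of finite
area, and identify $H_1(X;\Z)$ with $\Z^2$. Each primitive vector $w$ is the
class of exactly one oriented simple closed geodesic $\gamma_w$, and every
oriented simple closed geodesic arises in this way. McShane and Rivin
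\cite{MR95a,MR95b} showed that $w\mapsto\ell_X(\gamma_w)$ is the restriction of
a norm $\|\cdot\|_X$ on $\R^2$, the stable norm. We denote its closed unit ball
by $B_X$, so that
$$
L\partial B_X=\{w\in\R^2:\|w\|_X=L\}.
$$

\subsection*{Simple-length counting}
Let $N_X(L)$ count the unoriented simple closed geodesics of length at most
$L$, and let $m_X(L)$ count those of length exactly $L$. Then $2N_X(L)$ and
$2m_X(L)$ are the numbers of primitive vectors in $LB_X$ and on
$L\partial B_X$. The first quantity grows quadratically \cite{MR95a}. Much less
is known about the second. Schmutz Schaller conjectured that $m_X(L)\leq6$; see
\cite{MP08}. On the modular torus this is the Frobenius unicity conjecture for
Markoff numbers \cite{Aig13}.

Strict convexity alone gives $O(L^{2/3})$ integer points on $L\partial B_X$, by
Jarn\'ik's theorem \cite{Jar26}, and Gaster \cite{Gas22} asked whether the
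modular ball admits a better bound. Doan, Li and Nguyen \cite{DLN26} answered
this for every $X$ with the bound $C_X(\log L)^2$. The recent paper
\cite{GMS26} lists it as the best available, even for the modular torus. The
proof in \cite{DLN26}, which is the only one we know of, computes one-sided
supporting functionals by solving the trace recurrence, with Bowditch's sink
theorem selecting the larger Fricke root. It converts these functionals into an
exponential bound on the turning of the normal to $\partial B_X$, and then
applies a localized form of Jarn\'ik's theorem to each arc.

\subsection*{Almost additivity of lengths}
Zagier \cite{Zag82} counted Markoff triples by exploiting the fact that the
function $\arccosh(3t/2)$ turns the Markoff equation into an almost additive
relation. In terms of the norm, this says that the \emph{defect}
$$
\delta(u,v)=\|u\|_X+\|v\|_X-\|u+v\|_X
$$
of a basis $u,v$ of $\Z^2$ is tiny when $u+v$ is long and is the longest of the
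three vectors. Elementary treatments of the convexity of the norm, based on the
trace relation, appear in Hines \cite{Hin20} and O'Sullivan \cite{OS26}. The
observation of this note is that the single number $\delta(u,v)$ controls the
integer points of $L\partial B_X$ in the whole cone spanned by $u$ and $v$.

\section*{Result statements}

We reprove the counting theorem of Doan, Li and Nguyen
\cite[Theorem~1.4]{DLN26}.

\begin{theorem}
\label{thm:main}
Let $X$ be a complete finite-area hyperbolic once-punctured torus. There is
$C_X>0$ such that, for all $L\geq2$,
$$
\#(L\partial B_X\cap\Z^2)\leq C_X(\log L)^2
\qquad\text{and}\qquad
m_X(L)\leq C_X(\log L)^2 .
$$
\end{theorem}

It follows from an explicit inequality. Put
$$
\sigma=\min_{w\in\Z^2\setminus\{0\}}\|w\|_X,
\qquad
\kappa=\frac{16}{\sigma^3\bigl(1-\sech(\sigma/2)\bigr)}.
$$

\begin{theorem}
\label{thm:explicit}
Let $L,T>0$. If $TB_X$ contains a basis of $\Z^2$ and $\sinh T\geq\kappa L^2$,
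then
$$
\#(L\partial B_X\cap\Z^2)\leq4N_X(T),
\qquad\text{and hence}\qquad
m_X(L)\leq2N_X(T).
$$
\end{theorem}

To prove it, we cut the plane along the primitive vectors of norm at most $T$.
In each resulting cone the defect is $O(e^{-T})$, so the arc of $L\partial B_X$
fits in a trapezoid of area $O(L^2e^{-T})$. When this area is below $1/2$, the
integer points of the trapezoid are collinear, and at most two of them lie on
the arc.

The idea of cutting along rational directions of size about $\log L$ comes from
\cite{DLN26}. An identity equivalent to \eqref{eq:factor} below also occurs
there, in the proof of Proposition~3.1. The use of the minimal area of a lattice
triangle is classical; it is the simplest case of the determinant method
\cite{BP89}. Two changes shorten the argument. First, cutting by norm instead of
by height makes $u+v$ the longest of the three vectors automatically, so no sink
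theorem is needed. Second, we bound the width of each arc instead of its
turning. This takes one application of the triangle inequality, and it replaces
the supporting functionals, the recurrence, the normal-turn estimate and the
Jarn\'ik-type lemma. We use no result of \cite{DLN26}, and we do not treat the
local geometry of $\partial B_X$ studied there.

\subsection*{Markoff-fiber estimates}
Let $r(m)$ be the number of positive integer solutions of $p^2+q^2+m^2=3pqm$
with $p\leq q\leq m$, and let $R(x)=\sum_{m\leq x}r(m)$. The unicity conjecture
states that $r(m)\leq1$.

\begin{corollary}
\label{cor:markoff}
Every Markoff number $m$ satisfies
$$
r(m)\leq2R\bigl(3\log(3m)\bigr).
$$
\end{corollary}

Zagier \cite{Zag82} proved that $R(x)\sim C(\log x)^2$ with $C=0.1807\ldots$.
The corollary therefore recovers the bound $O((\log\log(3m))^2)$ of
\cite[Corollary~1.5]{DLN26}, and it gives $r(m)\leq0.37(\log\log m)^2$ for all
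sufficiently large $m$.

\section*{Organization of the paper}
Section~\ref{sec:prelim} states the two standard inputs and constructs the
cones. Section~\ref{sec:defect} bounds the defect and shows that the norm is
almost linear on a cone of small defect. Section~\ref{sec:count} counts the
lattice points. Section~\ref{sec:further} comments on the scope of the method.

\section{Preliminaries}
\label{sec:prelim}

We recall the stable norm and the Fricke identity, and then subdivide the plane.

\textbf{Convention.}
From now on $\|\cdot\|$ means $\|\cdot\|_X$. A \emph{basis} is a basis of
$\Z^2$, and area is normalized so that $\Z^2$ has covolume $1$.

\subsection{The stable norm and trace labels}

The first input is the existence of the norm. The second is the classical
relation between the traces of two generators of $\pi_1(X)$ and of their
product, which expresses that their commutator has trace $-2$; see for example
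\cite{Bow96}.

\begin{theorem}[McShane--Rivin \cite{MR95a,MR95b}]
\label{thm:norm}
There is a norm $\|\cdot\|$ on $\R^2$ with $\|w\|=\ell_X(\gamma_w)$ for every
primitive $w\in\Z^2$.
\end{theorem}

\begin{theorem}[Fricke identity]
\label{thm:fricke}
For primitive $w$, put $x_w=2\cosh(\|w\|/2)$. Every basis $u,v$ satisfies
$$
x_u^2+x_v^2+x_{u+v}^2=x_ux_vx_{u+v}.
$$
\end{theorem}

\subsection{Farey cones}

The \emph{Farey cone} of a basis $u,v$ is
$$
C(u,v)=\{su+tv:s,t\geq0\}.
$$

\begin{lemma}[Subdivision]
\label{lem:cones}
If $TB_X$ contains a basis, then $\R^2$ is the union of at most $2N_X(T)$ Farey
cones $C(u,v)$, each satisfying
$$
\max\{\|u\|,\|v\|\}\leq T<\|u+v\|.
$$
\end{lemma}

\begin{proof}
Start with the four cones $C(\pm e_1,\pm e_2)$, where $e_1,e_2$ is a basis in
$TB_X$. As long as some cone $C(u,v)$ has $\|u+v\|\leq T$, replace it by
$C(u,u+v)$ and $C(u+v,v)$. At every stage there are as many cones as dividing
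rays, and each ray passes through its own primitive vector of $TB_X$. There are
$2N_X(T)$ such vectors, so the process stops with at most $2N_X(T)$ cones.
\end{proof}

\section{Defect estimates and almost linearity}
\label{sec:defect}

We first read off the size of the defect from the Fricke identity. The triangle
inequality then spreads this information over the whole cone.

\begin{proposition}[Defect estimate]
\label{prop:defect}
Every basis $u,v$ has $\delta(u,v)>0$. If moreover
$\|u+v\|\geq\max\{\|u\|,\|v\|\}$, then
$$
\delta(u,v)\leq\frac{\kappa\sigma^3}{4\sinh\|u+v\|}.
$$
\end{proposition}

\begin{proof}
Write $\|u\|=2a$, $\|v\|=2b$ and $\|u+v\|=2c$, so that
$\delta=\delta(u,v)=2(a+b-c)\geq0$. We have
\begin{equation}
\label{eq:factor}
\bigl(\cosh(a+b)-\cosh c\bigr)\bigl(\cosh c-\cosh(a-b)\bigr)=1 .
\end{equation}
Indeed, the left side expands to
$$
1+2\cosh a\cosh b\cosh c-\cosh^2a-\cosh^2b-\cosh^2c,
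$$
which equals $1$ by Theorem~\ref{thm:fricke}. In particular $c\neq a+b$, so
$\delta>0$.

By convexity of $\cosh$, the first factor in \eqref{eq:factor} is at least
$(\delta/2)\sinh c$. If $c\geq\max\{a,b\}$, then $c\geq|a-b|+\sigma/2$, and so
$\cosh c\geq\cosh(a-b)\cosh(\sigma/2)$. The second factor is then at least
$(1-\sech(\sigma/2))\cosh c$. Multiplying these bounds gives
$$
1\geq\frac{\delta}{4}\bigl(1-\sech(\sigma/2)\bigr)\sinh 2c
=\frac{4\delta\sinh 2c}{\kappa\sigma^3}.
\qedhere
$$
\end{proof}

\begin{remark}[Strict convexity]
\label{rem:strict}
Positivity of the defect recovers the known fact that a line meets
$L\partial B_X$ in at most two points. Otherwise, by convexity,
$L\partial B_X$ would contain a segment, and the norm would be linear on an open
convex cone. Take a primitive $u$ in this cone and complete it to a basis
$u,v$. For large $n$ the vector $v+nu$ also lies in the cone, which gives the
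contradiction $\delta(u,v+nu)=0$.
\end{remark}

\begin{lemma}[Almost linearity]
\label{lem:linear}
Let $u,v$ be a basis. Put $\eta=\delta(u,v)/\sigma$ and
$\varphi(su+tv)=s\|u\|+t\|v\|$. Then
$$
(1-\eta)\varphi(w)\leq\|w\|\leq\varphi(w)
\qquad\text{for all }w\in C(u,v).
$$
\end{lemma}

\begin{proof}
Write $w=su+tv$, where by symmetry $s\geq t\geq0$. The upper bound is the
triangle inequality. Since $w=s(u+v)-(s-t)v$, the triangle inequality also gives
$$
\|w\|\geq s\|u+v\|-(s-t)\|v\|=\varphi(w)-s\,\delta(u,v).
$$
Finally, $s\leq\varphi(w)/\sigma$ because $\|u\|\geq\sigma$.
\end{proof}

\section{Lattice counting and proof of Theorem \ref{thm:main}}
\label{sec:count}

We count the integer points in one cone and then add up over the subdivision.

\begin{lemma}[Two points in a cone]
\label{lem:two}
Let $L\geq\sigma$, and let $u,v$ be a basis with $\delta(u,v)<\sigma^3/(4L^2)$.
Then $C(u,v)$ contains at most two points of $L\partial B_X\cap\Z^2$.
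\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:linear}, we have
$\eta<\sigma^2/(4L^2)\leq1/4$, and the arc $L\partial B_X\cap C(u,v)$ lies in
the trapezoid
$$
Q=\Bigl\{w\in C(u,v):L\leq\varphi(w)\leq\frac{L}{1-\eta}\Bigr\};
$$
see Figure~\ref{fig:trapezoid}. Since $|\det(u,v)|=1$, the triangle
$\{w\in C(u,v):\varphi(w)\leq\rho\}$ has area $\rho^2/(2\|u\|\|v\|)$. Also
$(1-\eta)^{-2}-1\leq4\eta$ for $0\leq\eta\leq1/4$. Hence
$$
\Area(Q)=\frac{L^2}{2\|u\|\|v\|}\Bigl(\frac1{(1-\eta)^2}-1\Bigr)
\leq\frac{2L^2\eta}{\sigma^2}<\frac12 .
$$
Three non-collinear integer points span a triangle of area at least $1/2$. As
$Q$ is convex, all its integer points therefore lie on one line. By
Remark~\ref{rem:strict}, at most two of them lie on $L\partial B_X$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\fill[black!10] (-2,2.5)--(2,2.5)--(2.36,2.95)--(-2.36,2.95)--cycle;
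\draw[gray] (-2.64,3.3)--(0,0)--(2.64,3.3);
\draw[dashed] (-2,2.5)--(2,2.5) node[right=3pt] {$\varphi=L$};
\draw[dashed] (-2.36,2.95)--(2.36,2.95) node[right=3pt] {$\varphi=L/(1-\eta)$};
\draw[very thick] (-2,2.5)--(-1,2.68)--(0,2.76)--(1,2.68)--(2,2.5);
\draw[->,thick] (0,0)--(0.56,0.7) node[right] {$u$};
\draw[->,thick] (0,0)--(-0.56,0.7) node[left] {$v$};
\node[below] at (0,0) {$0$};
\node at (-1.9,2.75) {$Q$};
\end{tikzpicture}
\caption{A schematic picture of the arc of $L\partial B_X$ (bold) inside the
trapezoid $Q$.}
\label{fig:trapezoid}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $L<\sigma$ there is nothing to count, so assume $L\geq\sigma$. By
Proposition~\ref{prop:defect}, each cone $C(u,v)$ of Lemma~\ref{lem:cones}
satisfies
$$
\delta(u,v)<\frac{\kappa\sigma^3}{4\sinh T}\leq\frac{\sigma^3}{4L^2}.
$$
By Lemma~\ref{lem:two}, each of these at most $2N_X(T)$ cones contains at most
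two points of $L\partial B_X\cap\Z^2$. This proves the first inequality. The
second follows because $L\partial B_X$ contains $2m_X(L)$ primitive vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c_X>0$ such that $c_XB_X$ contains a basis and $\sinh c_X\geq\kappa$,
and put $T=2\log L+c_X$. Then $\sinh T\geq L^2\sinh c_X\geq\kappa L^2$, so
Theorem~\ref{thm:explicit} applies. The open norm balls of radius $\sigma/2$
about the integer points of $TB_X$ are disjoint and lie in $(T+\sigma/2)B_X$.
Comparing areas gives $2N_X(T)\leq(1+2T/\sigma)^2$. Thus, for $L\geq2$,
$$
2m_X(L)\leq\#(L\partial B_X\cap\Z^2)
\leq2\Bigl(1+\frac{4\log L+2c_X}{\sigma}\Bigr)^2
\leq C_X(\log L)^2 .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markoff}]
Let $X$ be the modular torus, and put $L_x=2\arccosh(3x/2)$ for $x\geq1$. We use
the classical correspondence between Markoff triples and simple geodesics
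\cite{Coh55}; see also \cite[Section~2]{Ris26}. The simple lengths are the
numbers $L_m$ with $m$ a Markoff number. Their multiplicity is $6r(m)$ for
$m>2$, and is $3$ for $m=1,2$. In particular $N_X(L_x)\leq6R(x)$.

Here $\sigma=L_1>1.9$, the ball $\sigma B_X$ contains a basis, and
$\kappa=48/\sigma^3<7$. The claim is trivial for $m\leq2$. For $m>2$, put
$x=3\log(3m)>3$. Then $L_m\leq2\log(3m)=2x/3$, and
$$
\sinh L_x=3x\sqrt{9x^2/4-1}\geq4x^2\geq9L_m^2 .
$$
Theorem~\ref{thm:explicit} with $L=L_m$ and $T=L_x$ gives
$6r(m)\leq2N_X(L_x)\leq12R(x)$.
\end{proof}

\section{Further directions and generalizations}
\label{sec:further}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:explicit} use hyperbolic
geometry only through the existence of the norm and the identity
\eqref{eq:factor}. They apply to any norm for which the left side of
\eqref{eq:factor} equals a fixed constant $E>0$ on all bases, provided that
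$\kappa$ is replaced by $E\kappa$. On a one-holed torus with geodesic boundary
of length $\beta$, the simple lengths again define a norm \cite{MP08}. The
commutator has trace $-2\cosh(\beta/2)$, which gives $E=\cosh^2(\beta/4)$. Both
theorems therefore hold for the non-peripheral simple geodesics of a one-holed
torus, an extension suggested in \cite[Section~6]{DLN26}.

We have not improved the order $(\log L)^2$. As in \cite[Remark~5.2]{DLN26},
this order is just the number of cones. To lower it by this method, one would
have to show that most cones contain no integer point of norm $L$, and the area
argument says nothing about a single point.

\begin{thebibliography}{GMS26}

\bibitem[Aig13]{Aig13}
M.~Aigner, \emph{Markov's Theorem and 100 Years of the Uniqueness Conjecture},
Springer, Cham, 2013.

\bibitem[BP89]{BP89}
E.~Bombieri and J.~Pila, The number of integral points on arcs and ovals,
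\emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem[Bow96]{Bow96}
B.~H. Bowditch, A proof of McShane's identity via Markoff triples,
\emph{Bull. London Math. Soc.} 28 (1996), 73--78.

\bibitem[Coh55]{Coh55}
H.~Cohn, Approach to Markoff's minimal forms through modular functions,
\emph{Ann. of Math.} (2) 61 (1955), 1--12.

\bibitem[DLN26]{DLN26}
N.~M. Doan, X.~Li and V.~Nguyen, Stable-norm boundary geometry on
once-punctured tori, arXiv preprint, May 2026.

\bibitem[Gas22]{Gas22}
J.~Gaster, Boundary slopes for the Markov ordering on relatively prime pairs,
\emph{Adv. Math.} 403 (2022), 108377.

\bibitem[GMS26]{GMS26}
J.~Gaster, D.~Mart\'inez-Granado and C.-L. Simon, Large simple length
multiplicity on $X(n)$, arXiv:2611.16078, 2026.

\bibitem[Hin20]{Hin20}
R.~Hines, An infinite product on the Teichm\"uller space of the once-punctured
torus, arXiv:2001.05557, 2020.

\bibitem[Jar26]{Jar26}
V.~Jarn\'ik, \"Uber die Gitterpunkte auf konvexen Kurven, \emph{Math. Z.} 24
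(1926), 500--518.

\bibitem[MP08]{MP08}
G.~McShane and H.~Parlier, Multiplicities of simple closed geodesics and
hypersurfaces in Teichm\"uller space, \emph{Geom. Topol.} 12 (2008),
1883--1919.

\bibitem[MR95a]{MR95a}
G.~McShane and I.~Rivin, A norm on homology of surfaces and counting simple
geodesics, \emph{Internat. Math. Res. Notices} (1995), no.~2, 61--69.

\bibitem[MR95b]{MR95b}
G.~McShane and I.~Rivin, Simple curves on hyperbolic tori,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 320 (1995), 1523--1528.

\bibitem[OS26]{OS26}
C.~O'Sullivan, Patterns in the Markov numbers and their generalizations,
arXiv:2609.14149, 2026.

\bibitem[Ris26]{Ris26}
M.~S. Risager, Counting Markov triples and simple geodesics, arXiv:2610.36069,
2026.

\bibitem[Zag82]{Zag82}
D.~Zagier, On the number of Markoff numbers below a given bound,
\emph{Math. Comp.} 39 (1982), 709--723.

\end{thebibliography}

\end{document}
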